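\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Str}{\mathrm{Str}\,}
\newcommand{\Disc}{\mathrm{Disc}\,}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Et}{\tilde{E}}
\newcommand{\flow}{\frac{d}{d\ln\mu^2}}

\title{A Manifestly Gauge Invariant Calculation of the Two-Loop
$\beta$ Function of an Arbitrary Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-loop $\beta$ function of pure $SU(N)$ Yang-Mills theory has been
computed without fixing the gauge, in a limit where an unphysical coupling is
sent to zero. We give a manifestly gauge invariant calculation for any compact
gauge group, with Weyl fermions and scalars in arbitrary representations and
with Yukawa and quartic couplings. It needs no unphysical coupling and no
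two-loop integral. The coefficient is assembled from an instanton index, the
chiral anomaly and one unitarity cut of the one-loop all-plus amplitude.
\end{abstract}

\tableofcontents

\section{Introduction}

In ref.~\cite{MR}, Morris and Rosten obtained the two-loop $\beta$ function of
$SU(N)$ Yang-Mills theory without fixing the gauge. Their tool was a manifestly
gauge invariant exact renormalisation group (ERG)~\cite{AMR}, regularised by
means of spontaneously broken $SU(N|N)$ gauge theory~\cite{AKMT}. This regulator
has two limitations. It is built for one family of gauge groups, and it contains
a massless, unphysical copy of the gauge field, with its own coupling $g_2$. The
standard coefficient is recovered when $\alpha=g_2^2/g^2$ is sent to zero,
provided that the cutoff functions are suitably constrained.

The formalism has since yielded a diagrammatic expression for the $\beta$
function at any order~\cite{Rosten}, and the one-loop coefficient in the presence
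of quarks~\cite{MRQCD}. A proposal which dispenses with $SU(N|N)$~\cite{Falls}
turned out not to be fully regularised at one loop~\cite{MM}. Outside the ERG,
the one-loop coefficient for general matter has been derived from tree
amplitudes~\cite{CW} and from an index theorem on twistor space~\cite{BC}.
Complete two-loop form factors can be built from $D$-dimensional unitarity cuts,
but two-loop integrals must then be reduced and evaluated~\cite{JY}. We know of
no manifestly gauge invariant calculation of the two-loop coefficient which
covers general matter.

In this paper we give one. It applies to every renormalisable gauge theory in
four dimensions, and so in particular to QCD and the Standard Model.

The method rests on comparing two gauge invariant operators, the action density
$E$ and the topological density $\Et$. The running of $E$ measures the
\emph{slope} of the $\beta$ function of $1/g^2$, and so begins with the two-loop
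coefficient. The running of $\Et$ is fixed by the chiral anomaly. The difference
$E-\Et$ is the square of the anti-self-dual field strength, which at tree level
cannot create two gluons of positive helicity. Its two-loop matrix element into
this state is consequently very simple, and the two-loop coefficient reduces to
three terms:
\begin{enumerate}
\item an `index term', which counts instanton moduli;
\item a `cut term', in which the one-loop all-plus amplitude flips the
helicities of two gluons;
\item `anomaly terms', which arise from one-loop mixing with the divergence of a
chiral current.
\end{enumerate}

To state the result for a simple gauge group of dimension $d_G$, put
$a=g^2/(4\pi)^2$ and
\begin{equation}
\flow\,\frac1a\equiv B=b_1+b_2\,a+Y+\cdots,
\label{eq:B}
\end{equation}
where $Y$ is the two-loop Yukawa contribution. The coefficients of~\cite{MR} are
$\beta_n=-b_n/(4\pi)^{2n}$. We will find
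\begin{equation}
\boxed{\;b_2=4C_A\,b_1-\frac23\,\Str T(6C-C_A)-6\sum_F TC,\qquad
Y=\frac{\tr\,(C\,\bar y^Ay^A)}{(4\pi)^2\,d_G}.\;}
\label{eq:main}
\end{equation}
Here $T$ and $C$ are the Dynkin index and quadratic Casimir, and the supertrace
runs over all fields. For pure Yang-Mills theory, \eqref{eq:main} reads
$34/3=44/3-10/3$.

The numerical values implied by~\eqref{eq:main} have long been known from gauge
fixed calculations~\cite{Caswell,Jones,MV}, which we use only as a check. What is
new is the gauge invariant derivation. Several of its ideas are borrowed. That
zero modes control the two-loop coefficient is familiar from supersymmetric
theories~\cite{NSVZ}. Anomalous dimensions were related to cuts of form factors
in~\cite{CW}, and rational one-loop amplitudes were used to obtain two-loop
running in~\cite{BCDE,BPS}. Closest to our work is the closing discussion
of~\cite{BC}. There, Bittleston and Costello find a two-loop flow of the
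$\theta$-angle of self-dual gauge theory, governed by a twistor space anomaly.
They point out that it is not the two-loop $\beta$ function, since it vanishes
for $\mathcal N=1$ Yang-Mills theory. Our cut term has the same origin, and the
index and anomaly terms account for the mismatch.

The plan of the paper is this. Sec.~\ref{sec:Review} collects the general results
that we need and recalls how they give $b_1$. Sec.~\ref{sec:Flip} reduces the
two-loop coefficient to a single cut and treats the infra-red (IR) divergences.
In sec.~\ref{sec:Numerics} we evaluate the cut, include Yukawa couplings and
product groups, and make contact with the $\alpha$-terms of the ERG.
Sec.~\ref{sec:Conclusions} contains our conclusions. The one-loop integrals are
done in two appendices.

\section{Review}
\label{sec:Review}

\subsection{Elements of a General Gauge Theory}

Until sec.~\ref{sec:Product} the gauge group is simple. The matter consists of
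Weyl fermions $\psi$, free of gauge anomalies, and real scalars $\phi_A$. Masses
and cubic couplings do not affect~\eqref{eq:B} and are set to zero. The Euclidean
Lagrangian is
\begin{equation}
\mathcal L=\frac{1}{g^2}E+\bar\psi\D\psi+\frac12(D_\mu\phi)^2
+\frac12\phi_A\left(\psi\,y^A\psi+\bar\psi\,\bar y^A\bar\psi\right)+V(\phi),
\end{equation}
with $V$ quartic, $\bar y^A=(y^A)^\dagger$, $D_\mu=\partial_\mu-iA^a_\mu\tau^a$
and $\D=\bar\sigma_\mu D_\mu$. We define
\begin{equation}
E=\frac14F^a_{\mu\nu}F^a_{\mu\nu},\qquad
\Et=\frac18\varepsilon_{\mu\nu\rho\lambda}F^a_{\mu\nu}F^a_{\rho\lambda},\qquad
E_\pm=\frac12(E\pm\Et)=\frac14F_\pm^2,
\end{equation}
where $F_\pm$ are the self-dual and anti-self-dual parts of $F$.

We take $\varepsilon_{1234}=1$, $\bar\sigma_\mu=(i\vec s,1)$ and
$\sigma_\mu=(-i\vec s,1)$, with $\vec s$ the Pauli matrices. Then
$\sigma_{[\mu}\bar\sigma_{\nu]}$ is anti-self-dual, so that $F_-$ and $\psi$
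carry the same type of spinor index. They create particles of the same sign of
helicity, which we call negative.

In an irreducible representation, $\tau^a\tau^a=C$ and
$\tr\,\tau^a\tau^b=T\delta^{ab}$. In the adjoint, $C=T=C_A$. For any function $X$
of the representation we write
\begin{equation}
\Str X=X_{\rm adjoint}-\sum_FX+\frac12\sum_SX,
\label{eq:Str}
\end{equation}
the sums being over the Weyl and the real scalar multiplets.

\subsection{The Flow of Composite Operators}

Renormalised operators of dimension four are defined by differentiating with
respect to the renormalised couplings, $O_I=\partial\mathcal L/\partial g^I$.
From now on $E$ stands for $\partial\mathcal L/\partial g^{-2}$, and $\Et$ is the
corresponding operator for the $\theta$-angle, normalised so that its integral is
the topological invariant. We also need
\begin{equation}
O_y=y\cdot\frac{\partial\mathcal L}{\partial y}=\frac12\phi_A\,\psi\,y^A\psi,
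\end{equation}
where $\bar y$ is held fixed. Let a dot denote $d/d\ln\mu^2$ at fixed bare
theory. Commuting this derivative with $\partial/\partial g^I$
gives~\cite{Osborn}
\begin{equation}
\dot O_I=-\frac{\partial\dot g^J}{\partial g^I}\,O_J+\mbox{total derivatives}.
\label{eq:flow}
\end{equation}
The possible total derivatives are $\Box(\phi_A\phi_B)$, the divergences of
scalar currents, and the divergences of
\begin{equation}
j_\mu[X]=\bar\psi\,\bar\sigma_\mu X\psi,
\end{equation}
where the matrix $X$ commutes with the gauge group.

\subsection{Self-Dual Backgrounds}

Expand around a background with $F_-=0$, and let $f_-=d_-\delta A$ be the
linearised anti-self-dual field strength. Because $F_-$ vanishes on the
background, $f_-$ is invariant under linearised gauge transformations. Since
$E=\Et+2E_-$, the action for the fluctuations begins with
\begin{equation}
\frac{1}{2g^2}\int f_-^2 .
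\label{eq:quad}
\end{equation}

The operators $d_-d_-^\dagger$ and $\D^\dagger\D$ couple only to $F_-$. Both
therefore reduce to multiples of $-D^2$, up to a positive constant if we work on
the sphere. In particular, $d_-$ is onto.

The three components of $f_-$ contribute $\det(-D^2)^{-3/2}$ to the functional
integral, and the volume of the gauge orbit contributes $\det(-D^2)^{1/2}$. No
gauge condition is involved in either statement. Likewise
$|\det\D|=\det(-D^2)$. Apart from zero modes and the phase of $\det\D$, the
one-loop effective action is thus~\cite{tHooft,DD}
\begin{equation}
W=\Str\ln\det(-D^2),
\label{eq:W}
\end{equation}
where $-D^2$ acts on a complex scalar in the given representation.

The zero modes are counted by the index theorem~\cite{AHS}. For an irreducible
instanton on $S^4$ with $\int\Et=8\pi^2k$, there are $4C_Ak-d_G$ moduli. Each
Weyl multiplet has $2Tk$ zero modes of $\bar\psi$ and none of $\psi$.

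The local version of the last statement is the chiral anomaly. The Grassmann
averages of $\bar\psi\D\psi$ and $-(D_\mu\bar\psi)\bar\sigma_\mu\psi$ are minus
the densities of modes of $\bar\psi$ and of $\psi$, respectively. Taking their
difference fixes the sign in
\begin{equation}
\partial\cdot j[X]=-\frac{\tr\,(CX)}{4\pi^2d_G}\,\Et+\mbox{Yukawa operators}.
\label{eq:anomaly}
\end{equation}

\subsection{Expression for $b_1$}

Each modulus replaces a Gaussian integral and supplies a factor $\mu/g$. Each
fermion zero mode supplies $\mu^{-1/2}$. The field dependent part of the heat
kernel coefficient of $-D^2$ is
\[
\frac{1}{12(4\pi)^2}\int\tr\,[D_\mu,D_\nu]^2=-\frac{Tk}{6},
\]
so that $\det(-D^2/\mu^2)\propto\mu^{Tk/3}$. The weight of an instanton with
given moduli is therefore
\begin{equation}
Z_k\propto\left(\frac\mu g\right)^{4C_Ak}
\mu^{-k\sum_FT-\frac k3\Str T}\,e^{-8\pi^2k/g^2}\,(1+\cdots).
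\label{eq:Zk}
\end{equation}
We have omitted factors which do not depend on $k$, and those which depend on
neither $g$ nor $\mu$. Demanding that $Z_k$ be independent of $\mu$ gives the
familiar result~\cite{tHooft}
\begin{equation}
b_1=4C_A-\sum_FT-\frac13\Str T=\frac{11}{3}C_A-\frac23\sum_FT-\frac16\sum_ST .
\label{eq:b1}
\end{equation}

\subsection{Form Factors}
\label{sec:FF}

For a gauge invariant scalar operator, define
\begin{equation}
\langle1^+_a\,2^+_b|O|0\rangle=\delta^{ab}\F[O],\qquad s=(k_1+k_2)^2 .
\end{equation}
If $O$ has dimension four then $\F[O]$ is a fixed kinematic factor multiplying a
function of $-s/\mu^2$ and the couplings.

We fix phases by requiring $\vec e_1\cdot\vec e_2=1$ for the polarisation vectors
of any pair of equal helicity gluons, in their centre of mass frame. At tree
level $E$ then creates $++$ and $--$ with the same amplitude, $\F_0$, in every
direction. The first state is created by $E_+$ and the second by $E_-$.

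Besides~\eqref{eq:flow}, we take three general properties of renormalised
perturbation theory as given. Their usual proofs may employ a gauge, but the
statements are gauge invariant and none of them contains the numbers that we
seek.
\begin{enumerate}
\item \emph{Factorisation}~\cite{Catani,STY,CSey}. We have $\F[O]=Z\hat\F[O]$,
where $\hat\F$ is IR finite and $Z$ depends on the external particles but not on
$O$. The IR poles of one-loop amplitudes, and the soft and collinear limits of
tree amplitudes, are process independent functions multiplying tree amplitudes.

\item \emph{Unitarity}~\cite{CW,BPS}. With $S=1+i\M$,
\begin{equation}
\Disc\F\equiv\F(s+i0)-\F(s-i0)=i\sum_X\int d\Phi_X\,\M(X\to++)\,\F_X(s-i0),
\label{eq:unitarity}
\end{equation}
where $\F_X$ is the form factor into the state $X$.

\item \emph{Helicity selection}~\cite{CS}. A tree amplitude with $n\geq4$ legs
and total outgoing helicity $h$ vanishes unless
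\begin{equation}
|h|\leq n-4 .
\label{eq:selection}
\end{equation}
The only exceptions are built on the amplitude for four fermions of equal
helicity. Our amplitudes have at most five legs, two of which are gluons, so the
exceptions do not arise.
\end{enumerate}

\section{Helicity-Flip Terms}
\label{sec:Flip}

\subsection{Introduction}

By factorisation, the ratio
\begin{equation}
r[O]=\F[O]/\F[\Et]
\end{equation}
is IR finite. At tree level $r[E]=1$ and $r[E_-]=0$. We will calculate the $\mu$
dependence of $r[E]$ and $r[O_y]$ at two loops in two ways: from~\eqref{eq:flow},
and from the logarithms detected by~\eqref{eq:unitarity}.

First we sort the operators on the right-hand side of~\eqref{eq:flow}. Only $E$
and $\Et$ have two-gluon form factors at tree level. Those of $\partial\cdot j$
and $\Box(\phi_A\phi_B)$ can start at one loop. The Yukawa and quartic operators
start at two loops or later. So do the divergences of scalar currents, which
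have no anomaly and equal such operators by the equations of motion. Thus we need
the two-loop coefficients of $E$ and $\Et$, and the one-loop coefficients of
$\partial\cdot j$ and $\Box(\phi_A\phi_B)$.

Several of these vanish.
\begin{itemize}
\item The $\theta$-angle does not run at two loops. Its $\beta$ function is odd
under CP, whereas the available invariants are Casimirs and hermitian bilinears
in $y$, which are even. Nothing runs at a rate depending on $\theta$.

\item The one-loop mixing of $E$ into $\partial\cdot j$ involves only the gauge
interaction, and is forbidden by CP.

\item A one-loop mixing into $\Box(\phi_A\phi_B)$ would put a logarithm into the
one-loop form factor for two scalars. That form factor has no cut. Indeed, $O_y$
creates no two-particle state at tree level, $E_\pm$ create only $\pm\pm$, and
the tree amplitude for $\pm\pm\to\phi\phi$ vanishes by~\eqref{eq:selection}.
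\end{itemize}

The two surviving one-loop mixings are computed in appendix~\ref{app:mixing}.
Using $\partial/\partial(1/a)=-a^2\partial/\partial a$ and
$y\cdot\partial Y/\partial y=Y$, we obtain
\begin{align}
\dot E&=b_2\,a^2E+\cdots,\label{eq:Edot}\\
\dot{\Et}&=\frac{3g^4}{2(4\pi)^2}\,\partial\cdot j[C]+\cdots,\label{eq:Etdot}\\
\dot O_y&=-\frac{Y}{(4\pi)^2}\,E-\frac{1}{4(4\pi)^2}\,
\partial\cdot j[\bar y^Ay^A]+\cdots,\label{eq:Oydot}
\end{align}
where the ellipses do not contribute to $\F$ through two loops.

Now insert the anomaly~\eqref{eq:anomaly}, and note that
$\tr\,C^2=d_G\sum_FTC$. At two loops,
\begin{align}
\dot r[E]&=\Big(b_2+6\sum_FTC\Big)a^2,\label{eq:rE}\\
\dot r[O_y]&=\frac{1}{(4\pi)^2}
\left(\frac{\tr\,(C\bar y^Ay^A)}{(4\pi)^2d_G}-Y\right).\label{eq:rY}
\end{align}
There is no running at one loop, so the one-loop part of $r$ is a constant and
the two-loop part contains at most a single logarithm. We deal with these in
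turn.

\subsection{One-loop Terms}
\label{sec:Index}

Outgoing gluons of positive helicity are described by a complex self-dual
solution. The one-loop form factor of $E_-$ is therefore obtained from its
expectation value in a self-dual background. Since $F_-$ vanishes there, this
expectation value is $\frac14\langle f_-^2\rangle$, and matter does not
contribute to it.

By~\eqref{eq:quad}, and because $d_-$ is onto, $f_-$ is white noise: its
two-point function vanishes at separated points. All that can survive in
$\langle E_-\rangle$ is the remnant of a renormalised contact term. This is
local, gauge invariant and of dimension four in the background field. Hence
\begin{equation}
\langle E_-\rangle=c\,g^2\Et
\label{eq:local}
\end{equation}
for some constant $c$. On the sphere there is also a curvature term, which does
not depend on the gauge field.

As $c$ multiplies a local term, it may be found in any self-dual background. We
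choose an instanton on $S^4$. From the definition of $E$ and~\eqref{eq:Zk},
\begin{equation}
\int\langle E\rangle=-\frac{\partial\ln Z_k}{\partial g^{-2}}
=8\pi^2k-2C_Ak\,g^2+(\mbox{independent of }k).
\end{equation}
On the other hand, $\int\Et=8\pi^2k$ has no corrections. The $k$ dependent part
of $\int\langle E_-\rangle$ is thus $-C_Ak\,g^2$, and $c=-C_A/8\pi^2$.

We conclude that
\begin{equation}
r[E_-]=-2C_A\,a+a^2\left(\kappa\ln\frac{-s}{\mu^2}+\mbox{const}\right)+\cdots,
\label{eq:rminus}
\end{equation}
where $\kappa$ remains to be found. The first term agrees with the explicit
one-loop form factors of~\cite{BDD}.

Since $r[E]=1+2r[E_-]$ and $\dot a=-b_1a^2+\cdots$, eqn.~\eqref{eq:rminus} gives
$\dot r[E]=(4C_Ab_1-2\kappa)a^2$. Comparing with~\eqref{eq:rE},
\begin{equation}
b_2=4C_A\,b_1-2\kappa-6\sum_FTC .
\label{eq:b2kappa}
\end{equation}

\subsection{Two-loop Terms}
\label{sec:Cuts}

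To isolate $\kappa$, introduce
\begin{equation}
O_*=E_-+2C_A\,a\,\Et .
\end{equation}
Its finite form factor $\hat\F[O_*]$ vanishes at tree level and at one loop. At
two loops it is $a^2\kappa\ln(-s/\mu^2)\F_0$ plus a constant. The form factor of
$O_y$ also starts at two loops.

For either operator, the two-loop part of~\eqref{eq:unitarity} contains three
types of cut. We evaluate them here in four dimensions, and justify doing so in
the next subsection.
\begin{enumerate}
\item \emph{Two particles, tree amplitude, one-loop form factor.}
By~\eqref{eq:selection}, the intermediate state must be $++$. The one-loop form
factor into this state vanishes.

\item \emph{Three particles, tree amplitude, tree form factor.} The operator
$O_y$ creates two fermions of negative helicity and a scalar. In $E_-$, one
factor of $F_-$ creates a gluon of negative helicity and the other creates a
pair. This pair is either a particle and its antiparticle, or two gluons. The
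gluons cannot both have positive helicity, since such gluons generate a solution
with $F_-=0$. In every case the total helicity of the three particles is at most
$-1$. The five-point amplitude then has $h\geq3$, and vanishes
by~\eqref{eq:selection}.

\item \emph{Two particles, one-loop amplitude, tree form factor.} This cut is
absent for $O_y$. For $O_*$ the intermediate state is $--$, and the amplitude is
the one with four outgoing gluons of positive helicity.
\end{enumerate}

The form factor of $O_y$ therefore has no logarithm at two loops:
\begin{equation}
\dot r[O_y]=0 .
\label{eq:rYzero}
\end{equation}
For $O_*$, define the singlet projection of the one-loop amplitude by
$\M^{(1)}(-_c-_d\to+_a+_b)\,\delta^{cd}=\bar\M\,\delta^{ab}$. We will see that
$\bar\M$ is a constant. The phase space of two identical massless particles is
$1/16\pi$, and $\Disc\ln(-s)=-2\pi i$. Hence
\begin{equation}
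\kappa\,a^2=-\frac{\bar\M}{32\pi^2}.
\label{eq:kappaM}
\end{equation}

\subsection{Subtraction Techniques}
\label{sec:Subtractions}

The separate cuts are IR divergent. If we regulate them in $D=4-2\epsilon$, a
tree amplitude which vanishes in four dimensions becomes $\mathcal O(\epsilon)$,
and we must show that it does not combine with a pole. We do so by the
subtraction method familiar from cross sections at next-to-leading
order~\cite{CSey}; see also~\cite{BPS}. The two external gluons are kept
four-dimensional.

The tree form factor into $++$ vanishes for both operators, so that
\begin{equation}
\Disc\hat\F^{(2)}=\Disc\F^{(2)}-Z^{(1)}\,\Disc\F^{(1)}
-\big(\Disc Z^{(1)}\big)\F^{(1)} .
\label{eq:hatdisc}
\end{equation}
The last term removes the Coulomb divergence, which arises where the intermediate
state coincides with the final one. Now let
\begin{equation}
\mathcal B=\sum_X\M^{(0)}(X\to++)\,\F^{(0)}_X
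\end{equation}
be the integrand of the one-loop cut, the sum being over two-particle states.

For $O_y$, $\mathcal B$ is identically zero. For $O_*$ it vanishes at
$\epsilon=0$, since the first factor requires $X=++$ and the second requires
$X=--$. It still vanishes if we insert colour matrices between the two factors,
or a matrix acting on the helicity of \emph{one} particle. These are the only
correlations produced by a single soft or collinear emission.

In the three-particle cut, the remaining divergences occur where a cut gluon is
soft or two cut particles are collinear. In these regions the integrand tends to
a process independent function multiplying a correlated $\mathcal B$. We subtract
these limits and add them back.
\begin{enumerate}
\item The subtracted three-particle integral converges, so we may set
$\epsilon=0$ in its integrand. The original integrand and the subtractions then
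both vanish.

\item In the terms added back, we integrate over the unresolved particle. This
gives poles multiplying $\mathcal B$. The one-loop amplitude and the one-loop
form factor in the two-particle cuts also have poles multiplying $\mathcal B$.

\item None of these poles depends on the hard process. They cancel at each point
of two-particle phase space, by the usual cancellation between real and virtual
emission~\cite{KLN,CSey}, except for those belonging to the external gluons. The
latter are removed by the second term of~\eqref{eq:hatdisc}.
\end{enumerate}

We are left with a finite multiple of $\mathcal B$, which vanishes as
$\epsilon\to0$, and with the two-particle cuts built from the finite parts of the
one-loop quantities. These are the cuts evaluated in sec.~\ref{sec:Cuts}.

\subsection{Ensuring Universality}

We have not specified a renormalisation scheme, beyond requiring that it preserve
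gauge invariance and that the corrections in~\eqref{eq:Zk} be a power series in
the couplings. Two such schemes are related by
\[
1/a\to1/a+c_0+c_1a+\cdots,
\]
where the ellipsis includes terms bilinear in $y$ and $\bar y$. This rescales $E$
by $1+\mathcal O(a^2)$, and adds a two-loop multiple of $E$ to $O_y$. Finite
mixings with total derivatives first affect $r$ at two loops as well. All such
changes alter only the two-loop constants in $r$, which we never use.

A redefinition containing $\ln a$ would change the index term. It is excluded by
our requirement, as it must be, since it changes $b_2$.

\section{Numerical Evaluation of $\beta_2$}
\label{sec:Numerics}

\subsection{The Contributing Cut}

The one-loop all-plus amplitude is the effective action~\eqref{eq:W}, evaluated
on the self-dual solution generated by four plane waves. Each field therefore
contributes the amplitude of a complex scalar, with the weight given
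in~\eqref{eq:Str}. We compute the scalar amplitude in appendix~\ref{app:box}. The
result is
\begin{equation}
\M^{(1)}=-\frac{g^4}{24\pi^2}\,\Str\sum_{\pi\in S_3}
\tr\left(\tau^a\tau^{\pi(b)}\tau^{\pi(c)}\tau^{\pi(d)}\right).
\label{eq:allplus}
\end{equation}

Contract this with $\delta^{cd}$. In four of the six orderings $c$ and $d$ are
adjacent, and the trace is $CT\delta^{ab}$. In the other two it is
$(C-C_A/2)T\delta^{ab}$. These factors are the same for a representation and its
conjugate. The phase of $\det\D$, which is odd under conjugation, thus plays no
part. We find
\begin{equation}
\bar\M=-\frac{g^4}{24\pi^2}\,\Str T(6C-C_A),
\qquad
\kappa=\frac13\,\Str T(6C-C_A),
\label{eq:kappa}
\end{equation}
where the second equality follows from~\eqref{eq:kappaM}.

\subsection{The Gauge and Yukawa Terms}

Substituting~\eqref{eq:kappa} into~\eqref{eq:b2kappa} gives the first part
of~\eqref{eq:main}. With $b_1$ taken from~\eqref{eq:b1}, the contributions to
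$b_2$ are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|ccc|c}
 &\mbox{index}&\mbox{cut}&\mbox{anomaly}&\mbox{total}\\ \hline
\mbox{gauge field}&\frac{44}{3}C_A^2&-\frac{10}{3}C_A^2&0&\frac{34}{3}C_A^2\\
\mbox{Weyl fermion}&-\frac83C_AT&(4C-\frac23C_A)T&-6CT&-(\frac{10}{3}C_A+2C)T\\
\mbox{real scalar}&-\frac23C_AT&-(2C-\frac13C_A)T&0&-(\frac13C_A+2C)T
\end{array}
\]
The second part of~\eqref{eq:main} follows at once from~\eqref{eq:rY}
and~\eqref{eq:rYzero}. All five gauge structures, and the Yukawa term, agree with
the gauge fixed results~\cite{Caswell,Jones,MV}.

For pure $SU(N)$ Yang-Mills theory we recover
\begin{equation}
\beta_2=-\frac{34}{3}\frac{N^2}{(4\pi)^4},
\end{equation}
with no limit to be taken. For QCD with $n_f$ flavours,
\begin{equation}
b_2=(132-8n_f)-\left(30-\frac{10}{3}n_f\right)-8n_f=102-\frac{38}{3}n_f .
\end{equation}
For $\mathcal N=1$ Yang-Mills theory the cut term vanishes, and the other two
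give $b_2=12C_A^2-6C_A^2=6C_A^2$. This is the case in which the mismatch was
noted in~\cite{BC}.

\subsection{Product Groups}
\label{sec:Product}

Now let the gauge group have factors $G_i$, and write
$B_i=b_{1,i}+\sum_kb_{ik}a_k+Y_i$. The index $T_i$ is understood to include the
multiplicity due to the other factors. Let $r_i$ be the ratio of form factors
into two gauge bosons of type $i$. The derivations of $b_{ii}$ and $Y_i$ are
unchanged. For a $U(1)$ factor, $C_A=0$.

For $k\neq i$, the ratio $r_i[E_{k-}]$ starts at two loops. Its only cut passes
through two gauge bosons of type $k$. Their generators commute with those of
$G_i$, so the colour sum is $6T_iC_k$. The amplitude carries $g_i^2g_k^2$, and
the tree form factor carries $g_k^2$ in place of $g_i^2$. Hence
\begin{equation}
r_i[E_{k-}]=2a_k^2\,\Str(T_iC_k)\,\ln\frac{-s}{\mu^2}+\mbox{const}.
\end{equation}
On the other hand, \eqref{eq:flow}, \eqref{eq:anomaly} and~\eqref{eq:Etdot} give
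$2\dot r_i[E_{k-}]=(b_{ik}+6\sum_FT_iC_k)a_k^2$. Putting the two cases together,
\begin{equation}
b_{ik}=\delta_{ik}\,C_{A,i}\left(4b_{1,i}+\frac23\Str T_i\right)
-4\,\Str(T_iC_k)-6\sum_FT_iC_k .
\label{eq:product}
\end{equation}

If there are several $U(1)$ factors, their couplings form a matrix $a_{kl}$. The
same cut then applies to the operators $F_kF_l$, with $T_i$ replaced by the
product of charges $q_iq_j$ and $a_kC_k$ by $a_{kl}q_kq_l$.

For the Standard Model, the index, cut and anomaly terms give
\[
b_{33}=84-10-48=26,\qquad
b_{22}=\frac{76}{3}-\frac{25}{6}-27=-\frac{35}{6},
\]
which are the known values.

\subsection{The $\alpha$-terms}

Finally, we relate our result to Wilsonian flows. Consider a gauge invariant ERG
whose regulator contains one running dimensionless parameter $\alpha$, with
$\Lambda\partial_\Lambda\alpha=\gamma_1g^2+\cdots$. Suppose that the regulator
fields decouple, so that the Wilsonian coupling is related to ours at
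$\mu=\Lambda$ by
\begin{equation}
1/g_W^2=1/g^2+\eta(\alpha)+\mathcal O(g^2).
\label{eq:match}
\end{equation}
This is the situation described in~\cite{MR,Rosten}. Differentiating with respect
to $\ln\Lambda$ gives
\begin{equation}
\beta_2^W(\alpha)=-\frac{b_2}{(4\pi)^4}-\frac12\,\gamma_1\,\eta'(\alpha).
\end{equation}
The second term is the $\alpha$-term of~\cite{MR}, which has to be removed there
by a limit. The form factor ratio yields the first term directly. Subject
to~\eqref{eq:match}, it also supplies the universal two-loop coefficient for the
flow with quarks constructed in~\cite{MRQCD}.

\section{Conclusions}
\label{sec:Conclusions}

We have computed the two-loop gauge $\beta$ function of a general renormalisable
theory from gauge invariant quantities. This extends the result of~\cite{MR} to
all compact gauge groups and all matter, chiral fermions and Yukawa couplings
included, and removes the need to tune an unphysical coupling.

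The calculation has three steps. The flow of the action density is compared with
that of the topological density, through their form factors into two gluons of
equal helicity. The one-loop difference is local, and is fixed by the dimension
of the instanton moduli space. The two-loop logarithm is then given by a single
cut, because the helicity selection rule removes all the others. The only
integrals required are one box and two logarithmically divergent one-loop
integrals.

We have not constructed a flow equation or a Wilsonian effective action, and the
method is perturbative. It relies on the general properties listed in
sec.~\ref{sec:FF}. For a theory with a single coupling, the two coefficients
found here are the whole scheme independent content of the $\beta$ function. With
matter, certain combinations of three-loop terms are universal too. They would
require the two-loop all-plus amplitude, together with three- and four-particle
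cuts which no longer vanish, and we have not computed them.

\appendix

\section{The All-Plus Amplitude}
\label{app:box}

We follow the $D$-dimensional unitarity method of~\cite{BM}, paying attention to
the overall sign.

A complex scalar of mass $m$ annihilates with its antiparticle into two gluons of
equal helicity with the tree amplitude
\begin{equation}
2g^2m^2\left(\frac{\tau^a\tau^b}{m^2-t}+\frac{\tau^b\tau^a}{m^2-u}\right).
\label{eq:tree}
\end{equation}
The normalisation can be checked at threshold in the abelian case, where
\eqref{eq:tree} reduces to the seagull term $2g^2\,\vec e_1\cdot\vec e_2$. With
the phases of sec.~\ref{sec:FF}, parity and time reversal show that the same
expression describes $--\to\phi\phi^*$.

A massless scalar in $D$ dimensions behaves as a four-dimensional scalar with
$m^2=\ell_\perp^2$, where $\ell_\perp$ is the extra-dimensional part of its
momentum. The $s$-channel cut of $--\to++$ is therefore the product of two
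factors~\eqref{eq:tree}. It consists of four terms. Each is the cut of a scalar
box, with numerator $+4g^4\ell_\perp^4$ and the trace of the generators in the
order in which they appear around the box.

The helicity phase of the amplitude, $[12][34]/\langle12\rangle\langle34\rangle$,
is symmetric in the four legs, so the other channels follow by permutation. The
$D$-dimensional cuts determine the amplitude completely, and give
\begin{equation}
\M^{(1)}_{\rm scalar}=\frac{4g^4}{(4\pi)^2}\sum_{\pi\in S_3}
\tr\left(\tau^a\tau^{\pi(b)}\tau^{\pi(c)}\tau^{\pi(d)}\right)I_\pi,
\qquad
I_\pi=\int\frac{d^D\ell}{i\pi^{D/2}}\,
\frac{\ell_\perp^4}{\ell_1^2\,\ell_2^2\,\ell_3^2\,\ell_4^2},
\end{equation}
where the $\ell_i$ are the momenta around the box.

Integrating over $\ell_\perp$ shows that $I_\pi$ is $-\epsilon(1-\epsilon)$ times
the scalar box in $D+4$ dimensions. The latter is $\Gamma(\epsilon)$ times a
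Feynman parameter integral, which tends to the volume of the simplex, $1/6$. Thus
$I_\pi\to-1/6$, and we arrive at~\eqref{eq:allplus}.

\section{Mixing with the Chiral Current}
\label{app:mixing}

Let $L=\ln(\Lambda^2/\mu^2)$. If modes between $\mu$ and $\Lambda$ add $LQ$ to an
operator $O$, then $\dot O$ contains $+Q$. We use
\[
\int_{\mu<|\ell|<\Lambda}\frac{d^4\ell}{(2\pi)^4}\,\frac{1}{\ell^4}
=\frac{L}{(4\pi)^2},\qquad
\langle\psi\bar\psi\rangle=\frac{-i\,\sigma\cdot\ell}{\ell^2}.
\]

\paragraph{The topological density.}
At one loop, both field strengths in $\Et$ are sourced by the fermion current
$j^a_\nu=\bar\psi\bar\sigma_\nu\tau^a\psi$. Maxwell's equations determine them
without any choice of gauge:
\[
F^a_{\mu\nu}=ig^2\,(-\partial^2)^{-1}
\left(\partial_\mu j^a_\nu-\partial_\nu j^a_\mu\right).
\]
There are two equal ways of contracting one $\psi$ with one $\bar\psi$. Let the
remaining fermions carry momenta $p$ and $p'$, and put $q=p-p'$. Then
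\begin{align}
\Et\to{}&-g^4\int\frac{d^4\ell}{(2\pi)^4}\,\varepsilon_{\mu\nu\rho\lambda}\,
\frac{i(\ell-p')_\mu\;i(p-\ell)_\rho}{(\ell-p')^2(p-\ell)^2}\;
\bar\psi\,C\,\bar\sigma_\nu\,\frac{-i\sigma\cdot\ell}{\ell^2}\,
\bar\sigma_\lambda\psi\nonumber\\
={}&-\frac{ig^4L}{4(4\pi)^2}\,\varepsilon_{\mu\nu\rho\lambda}\,q_\rho\,
\bar\psi\,C\,\bar\sigma_\nu\sigma_\mu\bar\sigma_\lambda\psi+\mbox{finite}.
\end{align}
Our conventions give
$\varepsilon_{\mu\nu\rho\lambda}\bar\sigma_\nu\sigma_\mu\bar\sigma_\lambda
=-6\bar\sigma_\rho$. Since $iq_\rho j_\rho=\partial\cdot j$, we
obtain~\eqref{eq:Etdot}. Combined with~\eqref{eq:anomaly}, this reproduces the
two-loop anomalous dimension of the singlet axial current~\cite{Kodaira}.

\paragraph{The Yukawa operator.}
An insertion of $O_y$ is generated by $y\to(1+\omega(x))\,y$ at fixed $\bar y$.
The only one-loop diagram which yields a fermion bilinear is the self-energy. It
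depends on the total momentum $p$ entering each vertex, through
\[
\int\frac{d^4\ell}{(2\pi)^4}\,\frac{i\,\bar\sigma\cdot\ell}{\ell^2(p-\ell)^2}
=\frac{L}{2(4\pi)^2}\;i\,\bar\sigma\cdot p+\mbox{finite}.
\]
For position dependent couplings it therefore adds
\begin{equation}
\frac{L}{2(4\pi)^2}\int\bar\psi\,\bar y^A\,\D\left(y^A\psi\right)
\end{equation}
to the action. With $X=\bar y^Ay^A$, the term linear in $\omega$ involves
\[
\int\bar\psi X\D(\omega\psi)
=\int\omega\left(\frac12\left[\bar\psi X\D\psi
-(D_\mu\bar\psi)\bar\sigma_\mu X\psi\right]
-\frac12\,\partial\cdot j[X]\right).
\]
The first term is the symmetric kinetic operator. It is present also for constant
$\omega$, and is accounted for by the first term of~\eqref{eq:flow}. The second
is the total derivative in~\eqref{eq:Oydot}.

\end{document}
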